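\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{quest}{Question}
\newtheorem*{crit}{Supercyclicity Criterion}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Pn}{\mathbb P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{Strong $n$-supercyclicity and the Supercyclicity Criterion}
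\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$, we characterise strongly $n$-supercyclic operators by a criterion which is both necessary and sufficient. For complex operators whose adjoint has no eigenvalue, it is exactly the Supercyclicity Criterion. In contrast with the case $n=1$, a single somewhere dense orbit in the $n$-th Grassmannian forces weak mixing, and strong $n$-supercyclicity implies strong $(n+1)$-supercyclicity. This settles the two questions left open by Ernst. We also construct an invertible $2$-supercyclic operator on a Hilbert space whose inverse is not $n$-supercyclic for any $n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $X$ is a separable infinite-dimensional Fr\'echet space over $\K=\R$ or $\C$, and $T$ is a continuous linear operator on $X$. We write $\Pn_n(X)$ for the Grassmannian of $n$-dimensional subspaces of $X$. It carries the quotient topology coming from the set of linearly independent $n$-tuples. Our general reference for linear dynamics is \cite{Bay}.

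The orbit of a finite-dimensional subspace can be asked to be dense in two different senses.

\begin{defi}
Let $L\in\Pn_n(X)$. The subspace $L$ is \emph{$n$-supercyclic} for $T$ if $\bigcup_{m\geq0}T^m(L)$ is dense in $X$. It is \emph{strongly $n$-supercyclic} for $T$ if the subspaces $T^m(L)$, $m\geq0$, have dimension $n$ and form a dense subset of $\Pn_n(X)$. The same words are applied to $T$ when such a subspace exists.
\end{defi}

For $n=1$, both notions reduce to the supercyclicity of Hilden and Wallen \cite{HW}. The usual way of proving supercyclicity is the criterion of Salas \cite{Salas}. We use it in the following form, which does not involve a norm; see Lemma \ref{lemsc} for the equivalence with the original one.

\begin{crit}
There are a strictly increasing sequence of integers $(m_k)$ and numbers $t_k>0$ such that, for all $a,b\in X$, one can find $a_k\to a$ with $t_kT^{m_k}a_k\to b$.
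\end{crit}

This condition is sufficient for supercyclicity, but it is not necessary. Indeed, De la Rosa and Read \cite{DR}, and then Bayart and Matheron \cite{BM}, constructed hypercyclic operators $T$ such that $T\oplus T$ is not hypercyclic, and $T\oplus T$ is then not even cyclic by a theorem of Grivaux \cite{Gri}.

Feldman \cite{Fel} introduced $n$-supercyclic operators and showed that the classes obtained for different values of $n$ are distinct. Bourdon, Feldman and Shapiro \cite{BFS} proved that, on a complex space, the adjoint of such an operator has at most $n$ linearly independent eigenvectors. The strong notion is due to Shkarin \cite{Shk}, who showed that it passes to powers. Its systematic study was carried out by Ernst \cite{Ernst,Ernstfin}. In \cite{Ernst} he obtained a transitivity theorem and deduced that the Supercyclicity Criterion implies strong $n$-supercyclicity for all $n$. By adapting the construction of Bayart and Matheron, he also produced a supercyclic operator which is strongly $n$-supercyclic for no $n\geq2$. His paper closes with two questions.
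\begin{enumerate}
\item[(Q1)] For $n\geq2$, does strong $n$-supercyclicity imply strong $(n+1)$-supercyclicity?
\item[(Q2)] Does strong $n$-supercyclicity for all $n\geq1$ imply the Supercyclicity Criterion?
\end{enumerate}

We answer both by characterising strongly $n$-supercyclic operators for $n\geq2$. The finite-dimensional quotients of $T$ have to be taken into account, so we set
$$\Nc=\{f\in X^*:\ p(T^*)f=0\text{ for some polynomial }p\neq0\},$$
$$d=d(T)=\dim\Nc,\qquad X_0=\bigcap_{f\in\Nc}\ker f .$$
The subspace $X_0$ is closed and $T$-invariant. We have $d=0$ if and only if $p(T)$ has dense range for every polynomial $p\neq0$. When $\K=\C$, this means that $T^*$ has no eigenvalue.

We say that $T$ is \emph{weakly mixing on $\Pn_n(X)$} if, for all non-empty open sets $\mathcal U_1,\mathcal U_2,\mathcal V_1,\mathcal V_2$ of $\Pn_n(X)$, there is one power of $T$ which maps an element of $\mathcal U_i$ to an element of $\mathcal V_i$ for $i=1,2$.

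\begin{theo}\label{main}
Let $n\geq2$, and assume that some $n$-dimensional subspace has a somewhere dense orbit in $\Pn_n(X)$. Then:
\begin{enumerate}[(i)]
\item this orbit is dense, and $T$ is weakly mixing on $\Pn_n(X)$;
\item $d\leq n$, and the restriction of $T$ to $X_0$ satisfies the Supercyclicity Criterion;
\item $T$ is strongly $l$-supercyclic for every positive integer $l\geq\min(n,2d)$.
\end{enumerate}
\end{theo}

Part (iii) answers (Q1) positively, and the number $2d$ in it is optimal (Theorem \ref{sharp}). Part (i) contains an analogue for Grassmannians of the Bourdon--Feldman Theorem \cite{BF}. It also shows that the phenomenon discovered by De la Rosa and Read does not occur on $\Pn_n(X)$ when $n\geq2$.

As for (Q2), the Supercyclicity Criterion forces $d=0$, whereas the operator $Id\oplus S$ on $\K\oplus Y$ of \cite[Example 4.1]{Ernst} has $d=1$ and is strongly $n$-supercyclic for all $n$. This turns out to be the only obstruction, and a single value of $n$ is enough.

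\begin{cor}\label{cormain}
If $d(T)=0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is strongly $n$-supercyclic for some $n\geq2$;
\item $T$ is strongly $n$-supercyclic for every $n\geq1$;
\item $T$ satisfies the Supercyclicity Criterion.
\end{enumerate}
\end{cor}

Ernst also mentions the problem of finding a Birkhoff Theorem for Feldman's notion. The transitivity conditions which characterise hypercyclicity, supercyclicity and strong $n$-supercyclicity are unchanged when an invertible operator is replaced by its inverse. Our last result shows that no condition with this symmetry can characterise $n$-supercyclicity for $n\geq2$. We know of no earlier example of this kind.

\begin{theo}\label{inverse}
On a separable infinite-dimensional Hilbert space, real or complex, there is an invertible $2$-supercyclic operator $T$ with $d(T)=0$ such that $T^{-1}$ is not $n$-supercyclic for any $n\geq1$.
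\end{theo}

In Section 2 we state the criterion and prove that it is sufficient. In Section 3 we prove that it is necessary. The main step is to show that a basis of a subspace with somewhere dense orbit is a cyclic vector for $T\oplus\cdots\oplus T$, up to finite codimension. Section 4 contains the examples.

\section{Preliminaries and a criterion for strong $n$-supercyclicity}

Elements $\bx=(x_1,\ldots,x_n)$ of $X^n$ are treated as rows, on which operators act entrywise. If $G$ is a scalar matrix with $n$ rows, $\bx G$ is the row whose $j$-th entry is $\sum_iG_{ij}x_i$. If $P$ is a matrix of polynomials, $\bx P(T)$ is the row whose $j$-th entry is $\sum_iP_{ij}(T)x_i$. Scalar matrices are given the Euclidean operator norm. We put
$$\Omega(\bx)=\{T^m\bx G:\ m\geq0,\ G\in GL_n(\K)\}.$$

\begin{rem}\label{remomega}
Independent tuples form a dense open subset of $X^n$, and taking the span maps this set continuously and openly onto $\Pn_n(X)$. Hence, if $\bx$ is a basis of $L$, the orbit of $L$ is dense (resp.\ somewhere dense) in $\Pn_n(X)$ if and only if $\Omega(\bx)$ is dense (resp.\ somewhere dense) in $X^n$; compare \cite[Proposition 2.3]{Ernst}.

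For fixed $m$, the tuples $T^m\bx G$ lie in a finite-dimensional subspace, which is nowhere dense. So every interior point of $\overline{\Omega(\bx)}$ is the limit of a sequence $T^{m_k}\bx G_k$ with $(m_k)$ strictly increasing. In particular, if $\Omega(\bx)$ is somewhere dense, then $T^m\bx$ is independent for arbitrarily large $m$, and therefore for all $m$.
\end{rem}

Given a sequence $(U_k)$ of operators commuting with $T$, we define its \emph{limit relation} by
$$\Rc(U_k)=\{(a,b)\in X\times X:\ \text{there is a sequence }a_k\to a\text{ with }U_ka_k\to b\}.$$
It is a linear subspace, invariant under $T\oplus T$. It is also closed, since it consists of the points whose distance to the graph of $U_k$ tends to $0$. The Supercyclicity Criterion says that $\Rc(t_kT^{m_k})=X\times X$. The next two lemmas collect standard facts; see \cite{BBP} for other forms of the criterion.

\begin{lem}\label{lemsc}
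If $T$ satisfies the Supercyclicity Criterion, then $d(T)=0$. On a Banach space, the criterion is equivalent to the following condition of Salas: there are a strictly increasing sequence $(m_k)$, dense sets $\mathcal D_1,\mathcal D_2$ and maps $S_k:\mathcal D_2\to X$ such that $\|T^{m_k}x\|\,\|S_ky\|\to0$ and $T^{m_k}S_ky\to y$ for all $x\in\mathcal D_1$, $y\in\mathcal D_2$.
\end{lem}

\begin{proof}
If $d\neq0$, then $\Nc$ contains a non-zero finite-dimensional $T^*$-invariant subspace, so $T$ induces an operator $A$ on a non-zero finite-dimensional quotient of $X$. Apply the criterion with $b=0$ and with $a$ running through lifts of a basis of this quotient. We get $t_kA^{m_k}\to0$. The criterion then fails for every $b$ with non-zero image in the quotient.

Assume the condition of Salas, and fix dense sequences $(x_i)$ in $\mathcal D_1$ and $(y_i)$ in $\mathcal D_2$. After passing to a subsequence, the numbers $\alpha_k=\max_{i\leq k}\|T^{m_k}x_i\|$ and $\beta_k=\max_{i\leq k}\|S_ky_i\|$ satisfy $\alpha_k\beta_k<k^{-2}$. Choose $t_k>k\beta_k$ with $t_k\alpha_k<1/k$. Then $\Rc(t_kT^{m_k})$ contains every $(x_i,0)$ and every $(0,y_i)$, so it is $X\times X$.

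Conversely, the criterion and Baire's theorem give a vector $x$ such that $\{t_kT^{m_k}x:k\geq1\}$ is dense. Pass to a subsequence along which $t_kT^{m_k}x\to0$. It suffices to take $\mathcal D_1=\K[T]x$, $\mathcal D_2=X$ and $S_ky=t_kb_k$, where $b_k\to0$ and $t_kT^{m_k}b_k\to y$.
\end{proof}

When $d<\infty$, the subspace $X_0$ has codimension $d$ and its annihilator is $\Nc$. In that case we denote by $\rho:X\to X/X_0\simeq\K^d$ the quotient map, and we view $\rho\bx$ as a $d\times n$ matrix. We say that $\bx$ is \emph{transverse} if $\rho\bx$ has rank $d$. If $n\geq d$, transverse tuples form a dense open subset of $X^n$. We also fix a polynomial $\chi\neq0$ such that $\chi(T^*)$ vanishes on $\Nc$, so that $\chi(T)X\subset X_0$.

\begin{lem}\label{lemcore}
If $d<\infty$, then $p(T)X_0$ is dense in $X_0$ for every polynomial $p\neq0$.
\end{lem}

\begin{proof}
If $f\in X^*$ vanishes on $p(T)X_0$, then $p(T^*)f\in\Nc$. Hence $f\in\Nc$, and $f$ vanishes on $X_0$. We conclude by the Hahn--Banach Theorem.
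\end{proof}

Our criterion is obtained from the Supercyclicity Criterion by replacing the scalars with matrices.

\begin{defi}\label{defcrit}
Let $n\geq1$. The operator $T$ satisfies \emph{Criterion $(C_n)$} if $d\leq n$ and if there exist a strictly increasing sequence $(m_k)$ and matrices $M_k\in GL_n(\K)$ such that:
\begin{enumerate}[(a)]
\item $T^{m_k}\bx_k=\by_kM_k$ for some sequences $(\bx_k)$ and $(\by_k)$ in $X^n$ converging to transverse tuples $\bx$ and $\by$;
\item for every $a\in X_0$, there is a sequence $a_k\to a$ in $X$ with $\|M_k^{-1}\|\,T^{m_k}a_k\to0$;
\item for every $b\in X_0$, there is a sequence $b_k\to0$ in $X$ with $\|M_k\|^{-1}T^{m_k}b_k\to b$.
\end{enumerate}
\end{defi}

\begin{rem}\label{remcrit}
The tuples in (a) need not be independent, so for $d=0$ one may take $\bx_k=\by_k=0$. Since limit relations are closed, it is enough to check (b) and (c) on dense subsets of $X_0$. Finally, (b) and (c) remain true if the $M_k$ are replaced with invertible matrices $M'_k$, of any size, such that $\|M'_k\|\leq C\|M_k\|$ and $\|(M'_k)^{-1}\|\leq C\|M_k^{-1}\|$ for a constant $C$. For (c), multiply $b_k$ by $\|M'_k\|/\|M_k\|$.
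\end{rem}

\begin{prop}\label{proprestr}
If $T$ satisfies $(C_n)$, then its restriction to $X_0$ satisfies the Supercyclicity Criterion. If $T$ satisfies the Supercyclicity Criterion, then it satisfies $(C_n)$ for every $n\geq1$.
\end{prop}

\begin{proof}
Put $t_k=\|M_k\|^{-1}$. Since $t_k\leq\|M_k^{-1}\|$, conditions (b) and (c) give $X_0\times X_0\subset\Rc(t_kT^{m_k})$. Applying $\chi(T)$ to the approximating sequences brings them into $X_0$. Thus the limit relation of the restricted operators contains $\chi(T)X_0\times\chi(T)X_0$, which is dense in $X_0\times X_0$ by Lemma \ref{lemcore}. For the second statement, we have $d=0$ by Lemma \ref{lemsc}, and we take $M_k=t_k^{-1}I_n$ and $\bx_k=\by_k=0$.
\end{proof}

We now check that the criterion is sufficient.

\begin{prop}\label{propsuff}
If $T$ satisfies $(C_n)$, then $\Omega(\be)$ is dense in $X^n$ for all $\be$ in a dense $G_\delta$ subset of $X^n$. In particular $T$ is strongly $n$-supercyclic. Moreover, $T$ is weakly mixing on $\Pn_n(X)$.
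\end{prop}

\begin{proof}
Let $\be$ and $\be'$ be transverse tuples. Two $d\times n$ matrices of rank $d$ differ by right multiplication by an invertible matrix. So there are $G,G'\in GL_n(\K)$ such that $\ba=\be G-\bx$ and $\bb=\be'G'-\by$ belong to $X_0^n$. Applying (b) and (c) to each entry, we get $\ba_k\to\ba$ and $\bb_k\to0$ with
$$\|M_k^{-1}\|\,T^{m_k}\ba_k\to0\qquad\text{and}\qquad\|M_k\|^{-1}T^{m_k}\bb_k\to\bb .$$
Set
$$\be_k=\Big(\bx_k+\ba_k+\bb_k\frac{M_k}{\|M_k\|}\Big)G^{-1}.$$
Then $\be_k\to\be$, and
$$T^{m_k}\be_k\,GM_k^{-1}=\by_k+T^{m_k}\ba_kM_k^{-1}+\|M_k\|^{-1}T^{m_k}\bb_k\longrightarrow\by+\bb=\be'G'.$$
Hence $T^{m_k}\be_kH_k\to\be'$ for suitable $H_k\in GL_n(\K)$.

Transverse tuples are dense. So, for every non-empty open set $V\subset X^n$, the open set $\{\be:\Omega(\be)\cap V\neq\emptyset\}$ is dense, and Baire's theorem gives the first assertion. Let now $\mathcal U,\mathcal V$ be non-empty open subsets of $\Pn_n(X)$, and choose $\be,\be'$ to be bases of elements of $\mathcal U$ and $\mathcal V$. We see that $T^{m_k}$ maps an element of $\mathcal U$ to an element of $\mathcal V$ for all large $k$. As $(m_k)$ does not depend on $\mathcal U$ and $\mathcal V$, weak mixing follows.
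\end{proof}

The criterion makes it easy to change the dimension.

\begin{prop}\label{propdim}
If $T$ satisfies $(C_n)$, then it satisfies $(C_l)$ for every positive integer $l\geq\min(n,2d)$.
\end{prop}

\begin{proof}
To pass from $n$ to $n+1$, append a zero entry to $\bx_k$ and to $\by_k$, and replace $M_k$ with the block diagonal matrix $M_k\oplus(\|M_k\|)$. This changes neither $\|M_k\|$ nor $\|M_k^{-1}\|$.

It remains to treat the case $\max(2d,1)\leq l<n$. Choose $d$-dimensional subspaces $E,F\subset\K^n$ which are mapped onto $\K^d$ by $\rho\bx$ and $\rho\by$ respectively. For each $k$, choose an $l$-dimensional subspace $E_k$ containing $E+M_k^{-1}F$. Let $V_k$ and $W_k$ be $n\times l$ matrices whose columns are orthonormal bases of $E_k$ and $M_kE_k$. Then $M_kV_k=W_kM'_k$, where $M'_k\in GL_l(\K)$ satisfies $\|M'_k\|\leq\|M_k\|$ and $\|(M'_k)^{-1}\|\leq\|M_k^{-1}\|$. By Remark \ref{remcrit}, (b) and (c) hold for $M'_k$. Moreover,
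$$T^{m_k}(\bx_kV_k)=(\by_kW_k)M'_k .$$
Along a subsequence, $V_k\to V$ and $W_k\to W$. For $v\in E$ we have $V_kV_k^*v=v$ for all $k$, so the range of $V$ contains $E$. Likewise, the range of $W$ contains $F$. Hence $\bx V$ and $\by W$ are transverse, and (a) holds.
\end{proof}

\section{Spectral properties and necessity of the criterion}

The aim of this section is the following characterisation.

\begin{theo}\label{char}
Let $n\geq2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is strongly $n$-supercyclic;
\item some $n$-dimensional subspace has a somewhere dense orbit in $\Pn_n(X)$;
\item $T$ satisfies Criterion $(C_n)$.
\end{enumerate}
\end{theo}

The implication (i)$\Rightarrow$(ii) is trivial and (iii)$\Rightarrow$(i) is Proposition \ref{propsuff}. We prove (ii)$\Rightarrow$(iii) in three steps.

\subsection{The finite-dimensional part}

For dense orbits, the next lemma is contained in \cite{BFS} when $\K=\C$ and in \cite{Ernstfin} when $\K=\R$. We need it for somewhere dense orbits.

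\begin{lem}\label{lemfin}
Let $2\leq n<N$, let $A$ be an operator on $\K^N$ and let $\xi\in(\K^N)^n$. Then the set $\{A^m\xi G:\ m\geq0,\ G\in GL_n(\K)\}$ is nowhere dense in $(\K^N)^n$.
\end{lem}

\begin{proof}
Assume the contrary. Then $\xi$ is independent. Also $A$ is invertible, since otherwise our set would lie in the union of two proper subspaces.

The set is contained in the image of the bilinear map $(Q,G)\mapsto Q\xi G$ on $\K[A]\times M_n(\K)$. We have $\dim\K[A]\leq N$, and by rescaling we may suppose that one of the coordinates of $Q$ equals $1$. So this image is a semialgebraic set of real dimension at most $(N-1+n^2)\dim_\R\K$. Its closure has the same dimension \cite[Section 2.8]{BCR}. Therefore $Nn\leq N-1+n^2$, that is, $(n-1)(N-n-1)\leq0$. Thus $N=n+1\geq3$.

Identify hyperplanes with their annihilators. If $f\neq0$ annihilates the entries of $\xi$ and $B=(A^*)^{-1}$, then $\{cB^mf:\ c\in\K\setminus\{0\},\ m\geq0\}$ is somewhere dense in $(\K^N)^*$. In particular $f$ is cyclic for $B$. Hence the minimal polynomial $\mu$ of $B$ has degree $N$, we have $\mu(0)\neq0$, and the classes of the monomials $cz^m$, $c\neq0$, are somewhere dense in $\K[z]/(\mu)$.

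If $\mu$ has a multiple root $\lambda\in\C$, set $h(p)=\operatorname{Re}\big(p'(\lambda)/p(\lambda)\big)$. Otherwise, since $N\geq3$, it has roots $\lambda$ and $\lambda'\notin\{\lambda,\overline\lambda\}$, and we set $h(p)=\log|p(\lambda)/p(\lambda')|$. In both cases $h$ is defined and continuous on a dense open subset of $\K[z]/(\mu)$. It is not constant on the polynomials $z-s$, $s\in\R$. Since $h$ or $e^{2h}$ is a rational function of the real coordinates, $h$ is constant on no non-empty open set. So the preimage under $h$ of the closed discrete set $\Z h(z)$ is nowhere dense. This is a contradiction, because $h(cz^m)=mh(z)$.
\end{proof}

\begin{cor}\label{cord}
Let $n\geq2$ and $\bx\in X^n$. If $\Omega(\bx)$ is somewhere dense, then $d\leq n$ and $\bx$ is transverse.
\end{cor}

\begin{proof}
If $d>n$, then $\Nc$ contains a $T^*$-invariant subspace of finite dimension $N>n$, so $T$ induces an operator on an $N$-dimensional quotient of $X$. The quotient map is continuous and open, so the image of $\Omega(\bx)$ is somewhere dense. This contradicts Lemma \ref{lemfin}.

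Since $d\leq n$, the set $\Omega(\bx)$ contains a transverse tuple $T^m\bx G$. If $A$ is the operator induced on $X/X_0$, then $A^m(\rho\bx)G$ has rank $d$, and so has $\rho\bx$.
\end{proof}

\subsection{Cyclicity of the direct sum}

We use a form of Amitsur's lemma on locally linearly dependent operators \cite{Ami}; see also \cite{BS}. We recall its short proof.

\begin{lem}\label{lemami}
Let $\Phi_1,\ldots,\Phi_r$ be linear maps from $X$ to a vector space $W$, no non-trivial linear combination of which has finite rank. For every $n$, there exist $g_1,\ldots,g_n\in X$ such that the $rn$ vectors $\Phi_ig_j$ are linearly independent.
\end{lem}

\begin{proof}
The hypothesis is preserved when $W$ is divided by a finite-dimensional subspace. By induction, it is thus enough to treat $n=1$. For $g\in X$, define $\Psi_g:\K^r\to W$ by $\Psi_gc=\sum_ic_i\Phi_ig$. Choose $g$ such that the rank $s$ of $\Psi_g$ is maximal, and suppose that $s<r$. Take $c\neq0$ in $\ker\Psi_g$, and take $c^1,\ldots,c^s$ whose images form a basis of the range of $\Psi_g$.

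Let $u\in X$. For $t\neq0$ we have $\Psi_{g+tu}c=t\Psi_uc$. So the $s+1$ vectors $\Psi_{g+tu}c^1,\ldots,\Psi_{g+tu}c^s$ and $\Psi_uc$ lie in the range of $\Psi_{g+tu}$, and they are dependent. They stay in a fixed finite-dimensional space, so they are still dependent at $t=0$. Hence $\Psi_uc$ is in the range of $\Psi_g$ for every $u$. This means that $\sum_ic_i\Phi_i$ has finite rank, a contradiction.
\end{proof}

\begin{prop}\label{propcyc}
Let $n\geq2$ and $\bx\in X^n$. If $\Omega(\bx)$ is somewhere dense, then
$$X_0^n\subset\overline{\{(p(T)x_1,\ldots,p(T)x_n):\ p\in\K[z]\}}.$$
\end{prop}

\begin{proof}
Let $f_1,\ldots,f_n\in X^*$ satisfy $\sum_if_i(T^mx_i)=0$ for every $m\geq0$. By the Hahn--Banach Theorem, it suffices to show that all the $f_i$ belong to $\Nc$. Suppose that their images in $X^*/\Nc$ span a space of dimension $r\geq1$.

We may replace $\bx$ with $\bx G$, where $G\in GL_n(\K)$, and make the dual change on the $f_i$. This changes neither $\Omega(\bx)$ nor the relation above. So we may assume that $f_1,\ldots,f_r$ are independent modulo $\Nc$ and that $f_i\in\Nc$ for $i>r$. By Corollary \ref{cord} we have $d<\infty$, so we can put $h_i=\chi(T^*)f_i$. Then $h_i=0$ for $i>r$, and
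\begin{equation}\label{eqrel}
\sum_{i=1}^rh_i(T^mx_i)=0\qquad(m\geq0).
\end{equation}
Moreover $h_1,\ldots,h_r$ are independent modulo $\Nc$, since $\chi(T^*)f\in\Nc$ implies $f\in\Nc$.

Define $\Phi_i:X\to\K^{\Z_+}$ by $\Phi_ig=(h_i(T^mg))_{m\geq0}$. If $\sum_ic_i\Phi_i$ has finite rank, then the $T^*$-orbit of $\sum_ic_ih_i$ spans a finite-dimensional space. In that case $\sum_ic_ih_i\in\Nc$, so $c=0$. Lemma \ref{lemami} therefore provides $g_1,\ldots,g_n$ such that the $rn$ sequences $\Phi_ig_j$ are independent. Select $rn$ coordinates on which they remain independent. For $\be\in X^n$, let $\Delta(\be)$ be the determinant formed by these coordinates of the sequences $\Phi_ie_j$. The function $\Delta$ is a non-zero continuous polynomial on $X^n$, so its zero set is nowhere dense.

Now let $\be=T^m\bx G\in\Omega(\bx)$. Then $T^mx_i=\sum_j(G^{-1})_{ji}e_j$, and \eqref{eqrel} gives
$$\sum_{i=1}^r\sum_{j=1}^n(G^{-1})_{ji}\,\Phi_ie_j=\sum_{i=1}^r\Phi_i(T^mx_i)=0 .$$
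This linear relation is non-trivial, so $\Delta(\be)=0$. Hence $\Omega(\bx)$ is nowhere dense, a contradiction.
\end{proof}

\subsection{End of the proof and consequences}

It remains to let the orbit converge to a well-chosen subspace. Proposition \ref{propcyc} will show that the corresponding limit relations are large.

\begin{proof}[Proof of Theorem \ref{char}]
Assume (ii), and let $\bx\in X^n$ be such that $\Omega(\bx)$ is somewhere dense. By Corollary \ref{cord}, $d\leq n$ and $\bx$ is transverse.

The linear subspace $\{\bx P(T):P\in M_n(\K[z])\}$ contains $\Omega(\bx)$, so it is dense in $X^n$. Choose $P$ such that $\by=\bx P(T)$ is transverse and lies in the interior of $\overline{\Omega(\bx)}$. These conditions on $\by$ are open. They therefore still hold if we add $\varepsilon z^{N_{ij}}$ to each $P_{ij}$, where the $N_{ij}$ are fixed large distinct integers and $\varepsilon>0$ is small. Thus we may assume that
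\begin{equation}\label{eqP}
\text{the $n^2$ entries of $P$ are linearly independent over $\K$.}
\end{equation}

By Remark \ref{remomega}, there are a strictly increasing sequence $(m_k)$ and $M_k\in GL_n(\K)$ such that
$$\by_k:=T^{m_k}\bx M_k^{-1}\longrightarrow\by .$$
This is condition (a), with $\bx_k=\bx$. After passing to a subsequence, $M_k/\|M_k\|\to M$ and $M_k^{-1}/\|M_k^{-1}\|\to M'$, where $M$ and $M'$ are non-zero, possibly singular, matrices.

\smallskip
\emph{Condition} (c). Let $\Rc^+=\Rc(\|M_k\|^{-1}T^{m_k})$. We have
$$\|M_k\|^{-1}T^{m_k}\bx=\by_k\frac{M_k}{\|M_k\|}\longrightarrow\bx P(T)M .$$
Choose $j$ such that the $j$-th column of $M$ is non-zero, and set $q_i=\sum_lP_{il}M_{lj}$. By \eqref{eqP}, all the $q_i$ are non-zero. The $j$-th entry of the convergence above shows that $\big(x_j,\sum_iq_i(T)x_i\big)\in\Rc^+$. Since $\Rc^+$ is closed and invariant under every $p(T)\oplus p(T)$, Proposition \ref{propcyc} yields
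$$\Big(w_j,\ \sum_iq_i(T)w_i\Big)\in\Rc^+\qquad\text{for all }w_1,\ldots,w_n\in X_0 .$$
As $n\geq2$, we can fix $i\neq j$ and take $w_l=0$ for $l\neq i$. This gives $\{0\}\times q_i(T)X_0\subset\Rc^+$. By Lemma \ref{lemcore}, $\{0\}\times X_0\subset\Rc^+$, which is (c).

\smallskip
\emph{Condition} (b). Let $\Rc^-=\Rc(\|M_k^{-1}\|T^{m_k})$. The tuples $\bx M_k^{-1}/\|M_k^{-1}\|$ converge to $\bx M'$. Their images under $\|M_k^{-1}\|T^{m_k}$ are the $\by_k$, which converge to $\bx P(T)$. Choose $l$ and $j$ with $M'_{lj}\neq0$. Looking at the $j$-th entries and using Proposition \ref{propcyc} as before, we obtain
$$\Big(\sum_iM'_{ij}w_i,\ \sum_iP_{ij}(T)w_i\Big)\in\Rc^-\qquad\text{for all }w_1,\ldots,w_n\in X_0 .$$
Fix $i\neq l$. Given $w\in X_0$, take $w_l=P_{ij}(T)w$ and $w_i=-P_{lj}(T)w$, the other entries being zero. We get $(q(T)w,0)\in\Rc^-$, where
$$q=M'_{lj}P_{ij}-M'_{ij}P_{lj}.$$
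By \eqref{eqP}, $q\neq0$. Lemma \ref{lemcore} gives $X_0\times\{0\}\subset\Rc^-$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cormain}]
Let $\bx$ be a basis of the subspace in Theorem \ref{main}. By Theorem \ref{char}, $T$ satisfies $(C_n)$. By Proposition \ref{propsuff}, $T$ is weakly mixing on $\Pn_n(X)$, and the interior of $\overline{\Omega(\bx)}$ contains a tuple $\be$ such that $\Omega(\be)$ is dense. The set $\overline{\Omega(\bx)}$ is invariant under $T$ and under $GL_n(\K)$. So it contains $\Omega(\be)$, and it is equal to $X^n$. This proves (i). Part (ii) follows from Proposition \ref{proprestr}, and part (iii) from Propositions \ref{propdim} and \ref{propsuff}.

In Corollary \ref{cormain} we have $X_0=X$, so (i)$\Rightarrow$(iii) has just been proved. The implication (iii)$\Rightarrow$(ii), which is due to Ernst, follows from Propositions \ref{proprestr} and \ref{propsuff}. Finally (ii)$\Rightarrow$(i) is trivial.
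\end{proof}

For hypercyclic operators we obtain a geometric form of the Hypercyclicity Criterion.

\begin{cor}
Let $n\geq2$. A hypercyclic operator on a Banach space is strongly $n$-supercyclic if and only if it satisfies the Hypercyclicity Criterion.
\end{cor}

\begin{proof}
Non-zero polynomials in a hypercyclic operator have dense range \cite[Chapter 1]{Bay}, so $d=0$. If $T$ is strongly $n$-supercyclic, then $T\oplus T$ is cyclic by Proposition \ref{propcyc}. For hypercyclic $T$, cyclicity of $T\oplus T$ implies its hypercyclicity \cite{Gri}, which is equivalent to the Hypercyclicity Criterion \cite{BP}. Conversely, the Hypercyclicity Criterion implies the Supercyclicity Criterion, and Corollary \ref{cormain} applies.
\end{proof}

When the finite-dimensional part of $T$ splits off, condition (a) disappears. The next statement covers arbitrary matrices $A$ and all $n\geq2$. Diagonal matrices with $n=d$ were considered in \cite[Theorem 3.1]{Ernst}.

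\begin{cor}\label{corsplit}
Let $T=A\oplus S$ act on $\K^d\oplus Y$, where $d\geq1$ and $d(S)=0$, and let $n\geq2$. Then $T$ is strongly $n$-supercyclic if and only if $n\geq d$, $A$ is invertible, and there is a strictly increasing sequence $(m_k)$ with the following property: for all $a,b\in Y$, there are sequences $a_k\to a$ and $b_k\to0$ in $Y$ such that
$$\|A^{-m_k}\|\,S^{m_k}a_k\to0\qquad\text{and}\qquad\|A^{m_k}\|^{-1}S^{m_k}b_k\to b .$$
\end{cor}

\begin{proof}
Here $d(T)=d$ and $X_0=Y$. If the conditions hold, then $T$ satisfies $(C_d)$ with $M_k=A^{m_k}$ and with $\bx_k=\by_k$ equal to the canonical basis of $\K^d$. We conclude by Propositions \ref{propdim} and \ref{propsuff}.

Conversely, assume $(C_n)$. The matrices $\xi_k=\rho\bx_k$ and $\eta_k=\rho\by_k$ converge to matrices of rank $d$. For large $k$ they thus have right inverses $\xi'_k$ and $\eta'_k$ which are bounded in $k$. From $A^{m_k}\xi_k=\eta_kM_k$ we get
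$$A^{m_k}=\eta_kM_k\xi'_k\qquad\text{and}\qquad A^{m_k}\xi_kM_k^{-1}\eta'_k=I_d .$$
Hence $A$ is invertible and $\|A^{\pm m_k}\|\leq C\|M_k^{\pm1}\|$. It remains to use Remark \ref{remcrit} and to project the approximating sequences onto $Y$.
\end{proof}

\section{Two classes of examples}

Both constructions start from a bilateral shift and add one vector to its space. Let $(w_j)_{j\in\Z}$ be positive numbers with $\frac12\leq w_{j+1}/w_j\leq2$, and let $\ell^2(w)$ be the space of scalar sequences with $\|z\|^2=\sum_jw_j^2|z_j|^2<\infty$. The shift $(Sz)_j=z_{j-1}$ is invertible on $\ell^2(w)$. Let $f$ be a sequence such that
\begin{equation}\label{eqf}
f\notin\ell^2(w)\qquad\text{and}\qquad Sf-f\in\ell^2(w).
\end{equation}
Then $S^{-1}f-f=-S^{-1}(Sf-f)$ also belongs to $\ell^2(w)$. So $S$ is an invertible operator on the Hilbert space $H=\K f\oplus\ell^2(w)$, normed by $\|\lambda f+z\|^2=|\lambda|^2+\|z\|^2$, and it preserves the coefficient $\lambda$.

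\subsection{Operators which are strongly $n$-supercyclic exactly for $n\geq d+r$}

In Corollary \ref{corsplit}, the only restriction on $n\geq2$ is $n\geq d$. Without a splitting, every threshold between $d$ and $2d$ occurs.

\begin{theo}\label{sharp}
Let $d\geq1$ and $0\leq r\leq d$. There is an invertible Hilbert space operator $T$ with $d(T)=d$ which is strongly $n$-supercyclic if and only if $n\geq d+r$.
\end{theo}

\begin{proof}
Take $w_j=(1+|j|)^{-1}$ and $f_j=|j|^{3/4}$. We have $f\notin\ell^2(w)$, $|f_{j-m}-f_j|\leq|m|^{3/4}$ and $\sum_jw_j^2<\infty$. Hence \eqref{eqf} holds and, as $m\to\pm\infty$,
\begin{equation}\label{equp}
\|S^mf-f\|=O(|m|^{3/4}),\qquad\|S^mz\|=O(|m|^{-1})\ \text{ for finitely supported }z .
\end{equation}
We also need the lower estimate
\begin{equation}\label{eqlow}
|\lambda|\,m^{1/4}\leq8\big(\|h\|+\|S^mh\|\big)\qquad(h=\lambda f+z\in H,\ m\geq1).
\end{equation}
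To prove it, write $S^mh=\lambda f+z'$, so that $\lambda(f_j-f_{j-m})=z_{j-m}-z'_j$. For $2m\leq j\leq3m$ we have $f_j-f_{j-m}\geq\frac12m^{3/4}$ and $w_j,w_{j-m}\geq\frac1{4m}$. Taking the unweighted $\ell^2$ norm over these indices gives $\frac12|\lambda|m^{5/4}\leq4m(\|z\|+\|z'\|)$, and \eqref{eqlow} follows.

Let
$$X=H^r\oplus\K^{d-r}\oplus\ell^2(w),\qquad T=S\oplus\cdots\oplus S\oplus Id\oplus S .$$
By \eqref{equp}, the restriction of $T$ to the sum of the $r+1$ copies of $\ell^2(w)$ satisfies the Supercyclicity Criterion with $m_k=k$ and $t_k=1$. By Lemma \ref{lemsc}, every element of $\Nc$ vanishes on this sum. On the quotient $\K^d$, the operator $T$ induces the identity. So this sum is $X_0$, and $d(T)=d$.

\smallskip
$\bullet$ We first check $(C_{d+r})$ with $m_k=k$. Put $g_k=k^{-7/8}(S^{-k}f-f)$. By \eqref{equp}, $g_k\to0$ and $S^kg_k\to0$. Moreover,
$$S^k(f,g_k)=(f,S^kg_k)\begin{pmatrix}1&0\\-k^{7/8}&1\end{pmatrix}.$$
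Each copy of $H$ contributes the entries $(f,g_k)$ to $\bx_k$, the entries $(f,S^kg_k)$ to $\by_k$, and this $2\times2$ block to the block diagonal matrix $M_k$. Each copy of $\K$ contributes its unit vector to $\bx_k$ and to $\by_k$, and the block $(1)$ to $M_k$. Then (a) holds, and $\|M_k^{\pm1}\|\leq1+k^{7/8}$. For finitely supported $a,b\in X_0$, \eqref{equp} shows that (b) and (c) hold with $a_k=a$ and $b_k=\|M_k\|T^{-k}b$. By Propositions \ref{propdim} and \ref{propsuff}, $T$ is strongly $n$-supercyclic for all $n\geq d+r$.

\smallskip
$\bullet$ Conversely, let $L$ be a strongly $n$-supercyclic subspace. Since $\rho(T^mL)=\rho(L)$ for all $m$, we must have $\rho(L)=\K^d$. In particular $n\geq d$. Choose $m_k\to\infty$ with $T^{m_k}L\to L$. Using convergent bases, we find linear right inverses $\sigma:\K^d\to L$ and $\sigma_k:\K^d\to T^{m_k}L$ of $\rho$ with $\sup_k\|\sigma_k\|<\infty$.

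The map $T^{m_k}\sigma-\sigma_k$ takes its values in $T^{m_k}L\cap X_0$, which has dimension $n-d$. If $n-d<r$, this map vanishes at some unit vector $v_k\in\K^r\times\{0\}$. Then both $\sigma v_k$ and $T^{m_k}\sigma v_k=\sigma_kv_k$ are bounded. But one of the $r$ components of $\sigma v_k$ in $H$ has a coefficient $\lambda$ with $|\lambda|\geq r^{-1/2}$. This contradicts \eqref{eqlow} for large $k$. Hence $n\geq d+r$.
\end{proof}

\subsection{A $2$-supercyclic operator whose inverse is not $n$-supercyclic for any $n$}

We now prove Theorem \ref{inverse}. This time the weight is chosen so that forward orbits of finitely supported sequences decay exponentially, while backward orbits grow linearly:
$$w_j=\begin{cases}1+|j|&\text{if }j\leq0,\\2^{-j}&\text{if }j>0,\end{cases}\qquad\qquad f_j=\begin{cases}1/w_j&\text{if }j\leq0,\\0&\text{if }j>0.\end{cases}$$
The sequence $u=Sf-f$ vanishes for $j>1$, and $w_j|u_j|=(2+|j|)^{-1}$ for $j\leq0$. So \eqref{eqf} holds.

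\subsubsection{Construction of $T$}

The adjoint of the shift on $H$ has the eigenvalue $1$. To remove it, we use vector-valued sequences. Let $Y=\ell^2(\omega)$ with $\omega_j=(1+|j|)^{-1/4}$, and let $B$ be the shift on $Y$. Then
\begin{equation}\label{eqB}
\|B^m\|\leq(1+|m|)^{1/4}\qquad(m\in\Z),
\end{equation}
and $B^my\to0$ as $m\to\pm\infty$ for every finitely supported $y\in Y$.

Let $Z$ be the space of sequences $z=(z_j)_{j\in\Z}$ in $Y$ with $\|z\|^2=\sum_jw_j^2\|z_j\|^2<\infty$. For a scalar sequence $g$ and $y\in Y$, write $g\otimes y=(g_jy)_{j\in\Z}$. We define
$$X=\{f\otimes y+z:\ y\in Y,\ z\in Z\},\qquad\|f\otimes y+z\|^2=\|y\|^2+\|z\|^2,\qquad(Tx)_j=Bx_{j-1}.$$
The decomposition $x=f\otimes y+z$ is unique because $f\notin\ell^2(w)$. Thus $X$ is a Hilbert space, and we put $\pi x=y$. Since
$$T^{\pm1}(f\otimes y)=f\otimes B^{\pm1}y+(S^{\pm1}f-f)\otimes B^{\pm1}y,$$
the operator $T$ is bounded and invertible on $X$. It satisfies $TZ=Z$ and $\pi T=B\pi$.

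For $m,J\geq0$ and $j\leq J$ we have $w_{j-m}\leq2^J(1+m)w_j$. Since $S^{-m}f-f=-\sum_{i=1}^mS^{-i}u$, we obtain the following estimates as $m\to+\infty$, where $z\in Z$ has finitely many non-zero terms:
\begin{equation}\label{eqgrowth}
\|S^{-m}f-f\|=O(m^2),\qquad\|T^{-m}z\|=O(m^{5/4}),\qquad\|T^mz\|=O(m^{1/4}2^{-m}).
\end{equation}

The restriction of $T$ to $Z$ therefore satisfies the Supercyclicity Criterion with $m_k=k$ and $t_k=k^3$. So does $B$, with $t_k=1$. By Lemma \ref{lemsc}, an element of $\Nc$ vanishes on $Z$. It then factors through $\pi$, and it is zero by the same lemma applied to $B$. Hence $d(T)=0$.

\subsubsection{The operator $T$ is $2$-supercyclic}

Let $V\subset X$ be non-empty and open. Let $\mathcal G_V$ be the set of pairs $(y,z)\in Y\times Z$ such that $T^m(f\otimes y+cz)\in V$ for some $m\geq0$ and some $c\in\K$. This set is open, and we claim that it is dense.

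Take finitely supported $y_0,y'\in Y$ and $z_0,z'\in Z$, with $x'=f\otimes y'+z'\in V$. Put
$$y_m=y_0+B^{-m}y',\qquad v_m=(S^{-m}f-f)\otimes y_m+T^{-m}z',\qquad z_m=z_0+m^{-3}v_m .$$
Then $y_m\to y_0$. By \eqref{eqgrowth}, $\|v_m\|=O(m^2)$, so $z_m\to z_0$. We have
$$f\otimes y_m+m^3z_m=S^{-m}f\otimes y_m+T^{-m}z'+m^3z_0,$$
and therefore
$$T^m(f\otimes y_m+m^3z_m)=f\otimes(y'+B^my_0)+z'+m^3T^mz_0\longrightarrow x'.$$
So $(y_m,z_m)\in\mathcal G_V$ for large $m$, which proves the claim.

By Baire's theorem, there is a pair $(y,z)$ of non-zero vectors which belongs to $\mathcal G_V$ for every $V$ in a countable basis of open sets. The plane $\Span(f\otimes y,z)$ is $2$-supercyclic for $T$.

\subsubsection{The operator $T^{-1}$ is not $n$-supercyclic}

Since $w_jf_j\leq1$, every $x\in X$ satisfies
\begin{equation}\label{eqcoord}
w_j\|x_j\|\leq2\|x\|\qquad(j\in\Z).
\end{equation}
Let $L\subset X$ be any finite-dimensional subspace. There are $J\geq0$ and $\delta>0$ such that $\max_{|j|\leq J}\|x_j\|\geq\delta\|x\|$ for all $x\in L$. Let $x\in L$, choose $|j|\leq J$ with $\|x_j\|\geq\delta\|x\|$, and let $m\geq2J$. The term of index $j-m$ of $T^{-m}x$ is $B^{-m}x_j$, and $w_{j-m}\geq(1+m)/2$. By \eqref{eqcoord} and \eqref{eqB},
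$$\|T^{-m}x\|\geq\tfrac12w_{j-m}\|B^{-m}x_j\|\geq\tfrac\delta4(1+m)^{3/4}\|x\| .$$
On the other hand, $\|\pi T^{-m}x\|=\|B^{-m}\pi x\|\leq(1+m)^{1/4}\|x\|$. Thus
$$\|\pi v\|\leq\frac{4}{\delta\sqrt{1+m}}\,\|v\|\qquad\text{for all }v\in T^{-m}(L)\text{ and all }m\geq2J .$$
It follows that the non-empty open set $\{v\in X:\|\pi v\|>\frac12\|v\|\}$ meets only finitely many of the finite-dimensional subspaces $T^{-m}(L)$. Their union is therefore not dense, and Theorem \ref{inverse} is proved.\qed

\medskip
We end with two questions on Feldman's notion.

\begin{quest}
Suppose that $d(T)=0$ and that the $n$-supercyclic subspaces for $T$ are dense in $\Pn_n(X)$. Must $T$ be supercyclic?
\end{quest}

\begin{quest}
For an invertible operator $T$, consider the least dimension of a subspace whose orbit under $T$ is dense in $X$, and the same number for $T^{-1}$. Which pairs of integers occur?
\end{quest}

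\end{document}
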